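\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\eps{\varepsilon}
\newcommand\REALS{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\loss{\mathcal{L}}
\newcommand\OPT{\mathrm{OPT}}
\newcommand\nnz{\operatorname{nnz}}
\newcommand\poly{\operatorname{poly}}
\newcommand\sg{\operatorname{sg}}
\allowdisplaybreaks

\title{On Improper Logistic Regression in Input Sparsity Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coresets for logistic regression must grow linearly with a complexity measure $\mu$ of the data, which can be infinite. We show that $\mu$ can be removed altogether if the fitted log-odds may be a simple nonlinear function of a few linear forms. For \emph{every} data set $Z\in\REALS^{n\times d}$ with binary labels and every $\eta>0$, we compute a predictor with $\tilde O(d)$ parameters whose log-likelihood is at least that of the best linear model minus $\eta$. The algorithm takes $\tilde O(\nnz(Z)+\poly(d))$ operations, $O(\log^2(n/\eta))$ passes and $\poly(d,\log(n/\eta))$ space. It needs no regularization and no bound on norms or margins, and its dependence on $1/\eta$ is polylogarithmic. For arbitrary nonnegative convex losses we obtain a $(1+\eps)$-approximation in $O(p/\eps)$ passes from $n^{1/p}d\poly(p/\eps)$ stored rows. For constant $\eps$, a lower bound shows that this number of passes is optimal up to a constant factor.
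\end{abstract}

\section{Introduction}

Least squares regression scales to massive data without any assumptions. Every instance can be solved to high accuracy in a few passes, in memory almost independent of the number of observations, and in time nearly linear in the number of nonzero entries plus a polynomial in the dimension \cite{CW13}. Munteanu, Schwiegelshohn, Sohler and Woodruff \cite{MSSW18} studied how much of this carries over to logistic regression. They ruled out small coresets and one-pass algorithms in the worst case. They then introduced a measure $\mu$ of how close the data are to being separable, and gave input sparsity time algorithms whose space is polynomial in $\mu$, $d$ and $1/\eps$.

The best published coreset size is now $\tilde O(\mu d/\eps^2)$ \cite{MO24}, and neither the factor $\mu$ nor the factor $\eps^{-2}$ can be avoided \cite{WY23,DDK24}. Both are restrictive. A single nonnegative feature that occurs in only one class makes $\mu$ infinite. A relative error $\eps$ typically costs $\Theta(\eps n)$ in log-likelihood, so coming within a constant of the maximum likelihood leaves no compression at all.

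Without assumptions, finding a good coefficient vector includes finding a separating hyperplane, which is linear programming. We show that this obstacle lies entirely in the form of the output. If the algorithm may be \emph{improper}, meaning that it combines a few linear forms in a nonlinear way, then it can match the maximum likelihood estimator on every data set with resources like those for least squares.

\medskip\noindent\textbf{Our Contribution}\quad
Let $\OPT$ be the infimum of the total loss over all linear models. The notation $\tilde O$ hides polylogarithmic factors, including those in the inverse accuracy.

$\bullet$ Our main result (Theorem \ref{thm:main}) is an algorithm that reaches logistic loss $\OPT+\eta$ on every input. It takes $O(\log^2(n/\eta))$ passes and $\tilde O(\nnz(Z)+\poly(d))$ arithmetic operations, and its space is polynomial in $d$ and $\log(n/\eta)$. The bit length of the input affects only the space and the additive polynomial term. The predictor has $\tilde O(d)$ parameters and is evaluated on a point $z$ with $\tilde O(\nnz(z))$ operations. It does not reach its loss by memorizing: it generalizes, and it estimates the probabilities of a true logistic model with mean squared error $\tilde O(d/n)$ (Corollary \ref{cor:stat}). To our knowledge, no earlier algorithm matched the linear optimum on all inputs either in input sparsity time, or in polylogarithmically many passes and small space.

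$\bullet$ We give a simpler algorithm for arbitrary nonnegative convex losses, such as the logistic, probit, hinge, quantile and $\ell_q$ losses (Theorem \ref{thm:base}). It achieves relative error $\eps$ in $O(p/\eps)$ passes and stores $n^{1/p}d\poly(p/\eps)$ rows. It needs no symmetry, growth or smoothness condition.

$\bullet$ We show that $p$ passes require about $n^{1/(p+1)}$ bits, even for improper algorithms (Theorem \ref{thm:lower}). Thus for constant $\eps$ the preceding trade-off is optimal up to a constant factor in the number of passes. Also, the number of passes in the main result cannot be reduced to $o(\log n/\log\log n)$.

\medskip\noindent\textbf{Related Work}\quad
The coresets of \cite{MSSW18} were improved in \cite{MMR21,WY23,MO24}. Regularization is another way around the worst case \cite{AMOP26}, but it changes the objective. For linear programming, $O(dp)$ passes suffice with $n^{1/p}\poly(d,\log n)$ space \cite{AKZ19}. With $\tilde O(d^2)$ space, $\tilde O(\sqrt d)$ passes per bit of accuracy suffice \cite{LSZZZ23}. Tall linear programs can be solved in $\tilde O(nd+d^3)$ time \cite{BLSS20}, which is nearly linear only for dense inputs.

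Foster et al.~\cite{FKLMS18} showed that improper prediction greatly improves regret and excess risk for logistic regression; see also \cite{JGR20,MG22,QRZ24,DCZ26}. The methods in this line either have guarantees that depend polynomially on the norm of the comparator, or predict with mixtures defined by the whole sample. They do not give input sparsity time.

The closest algorithmic work concerns boosting. On separable data, boosting finds a consistent classifier in logarithmically many rounds of communication \cite{BBFM12,DPSV12}. On noisy data, protocols for the zero-one loss lose a constant factor \cite{BBFM12,CBC16}, and matching the optimum can require nearly linear communication \cite{KLMY19}. Boosting with medians gives additive approximations for bounded regression problems \cite{Kegl03,AHKS24}.

We use several known ideas. The base algorithm combines Clarkson's reweighting \cite{Clarkson95,AKZ19} with a variant of median aggregation. The main algorithm fits in stages, like LogitBoost \cite{FHT00}. It uses sensitivity sampling \cite{LS10,MSSW18}, residuals as weights \cite{FH14}, leverage scores relative to a subsample \cite{CLMMPS15}, and an exact linear term as a control variate \cite{JZ13}. Its summaries are one-sided, in the spirit of lopsided embeddings \cite{CW15}. The lower bound uses the reduction of Kane et al.~\cite{KLMY19}, who proved an $\tilde\Omega(\log n)$ communication bound for learning halfplanes improperly.

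The proofs are collected in Appendix \ref{app:proofs}.

\section{Preliminaries and Problem Setting}\label{sec:prelim}

The input is a matrix $Z\in\REALS^{n\times d}$ with rows $Z_i$, where $d\le n$, and labels $Y\in\{-1,1\}^n$. Let $g(t)=\ln(1+e^t)$. A \emph{predictor} is a function $h:\REALS^d\to\REALS$, read as the log-odds of the label $1$. Its negative log-likelihood is
\[
\loss(h)=\sum\nolimits_{i=1}^n g(-Y_i\,h(Z_i)).
\]
We write $\loss(\beta)$ for the loss of $z\mapsto z\beta$, and $\OPT=\inf_{\beta\in\REALS^d}\loss(\beta)$. A predictor with loss below $\ln 2$ classifies every point correctly. So either the data are strictly separable and $\OPT=0$, or $\OPT\ge\ln2$. In the second case an additive error $\eta$ is a relative error of at most $2\eta$.

The rows arrive in an arbitrary order in each pass. Our predictors vanish at $0$, so we may discard zero rows and assume $n\le\nnz(Z)$. As in \cite{MSSW18}, time is the number of arithmetic operations. We write $\|\cdot\|$ for the Euclidean norm and $B^+$ for the pseudoinverse of $B$. The letter $C$ denotes sufficiently large absolute constants.

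One pass suffices to draw $m$ independent rows with probabilities proportional to weights computed on the fly. We buffer $m$ rows at a time. Each current draw is then replaced by a draw from the buffer, with probability equal to the buffer's share of the weight seen so far. This stores $O(m)$ rows and adds $O((n+m)\log m)$ operations.

We use the following known facts.
\begin{enumerate}
\item[(F1)] Let $\hat q$ be the empirical distribution of $m$ independent draws from a distribution $q$ on $[n]$. For ranges $I$ of VC dimension at most $k$, where $k\ge1$, we have $\E\sup_I|\hat q(I)-q(I)|=O(\sqrt{k/m})$ \cite{LLS01}. Boolean combinations of $O(1)$ halfspaces in $\REALS^k$ and $O(1)$ fixed sets have VC dimension $O(k)$ \cite{BEHW89}.
\item[(F2)] (Feige's inequality \cite{Feige06}.) If $X_1,\dots,X_m$ are i.i.d.\ and nonnegative with finite mean $\nu$, then $\sum_jX_j\le(m+1)\nu$ with probability at least $1/13$.
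\item[(F3)] Let $A$ have $D$ columns. Add each row of $A$, with a random sign, to a random one of $O(D^2)$ rows of a matrix $B$ that is initially zero. With probability at least $0.99$ we have $\frac12\|Av\|^2\le\|Bv\|^2\le2\|Av\|^2$ for all $v$ \cite{CW13,NN13}.
\item[(F4)] Fix $n$ row vectors $x$, and let $J$ be a random sign matrix with $k=\lceil C\log 2n\rceil$ columns. With probability at least $0.99$ they all satisfy $\|x\|^2\le\frac{3}{2k}\|xJ\|^2\le2\|x\|^2$ \cite{Ach03}.
\item[(F5)] For a feasible convex quadratic program with rational data, one can in polynomial time either find an exact optimum or detect that it is unbounded \cite{KTK80}.
\end{enumerate}

\section{Lower Bounds}

Improper output does not remove the need for several passes. Suppose Alice holds the positive points and Bob the negative ones. By testing a predictor on their points, they can tell whether the two sets are linearly separable or share a point \cite{KLMY19}. We encode pointer chasing in this problem.

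\begin{theorem}\label{thm:lower}
Let $p\ge1$ and $d=4p+5$. Consider a randomized $p$-pass algorithm for data sets of at most $n$ points in $\{0,\dots,n\}^d$, whose final memory state determines a predictor $h$ of arbitrary form. Suppose that whenever $\OPT=0$, it achieves $\loss(h)<\ln2$ with probability at least $2/3$. Then it uses $\Omega(n^{1/(p+1)}/p^2)-O(\log n)$ bits of space.
\end{theorem}

In particular, with $\poly(d,\log n)$ bits one needs $\Omega(\log n/\log\log n)$ passes to guarantee loss $\alpha\cdot\OPT+1/2$ for any finite $\alpha$.

\section{Sampling with One-Sided Error}

A sample can miss a row on which some coefficient vector has an enormous loss. This is why coresets fail. However, the error has a direction: it makes bad vectors look good, while a fixed good vector still looks good with constant probability. We will therefore optimize on samples, and let the predictor limit the damage that a solution can do to any single row.

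\medskip\noindent\textbf{Base Algorithm}\quad
Here we allow any convex losses $\phi_i:\REALS\to[0,\infty)$, where $\phi_i$ arrives with row $i$. Thus $\loss(h)=\sum_i\phi_i(h(Z_i))$, and $\OPT$ is again the infimum over linear models. As with coresets, small weighted instances are passed to a solver, which we require to have additive error at most $\eta/4$. Given $\eps\in(0,1)$ and an integer $p\ge1$, set
\begin{gather*}
T=\lceil 20p/\eps\rceil,\qquad K=\lceil(100n)^{1/(2p)}\rceil,\qquad N=\lceil13\ln(100T)\rceil,\\
M=200KT^2,\qquad m=\lceil Cd(NTM/\eps)^2\rceil .
\end{gather*}
Each round $t=1,\dots,T$ takes one pass and marks some rows.
\begin{enumerate}
\item Let $q_i$ be the probability proportional to $K^{c_i}$, where $c_i$ is the number of earlier rounds in which row $i$ was marked. From $q$, draw $N$ independent samples of size $m$ and an independent control sample of size $KT$.
\item For each of the $N$ samples $i_1,\dots,i_m$, minimize $\frac1m\sum_j\phi_{i_j}(Z_{i_j}\beta)/q_{i_j}$. Let $\beta_t$ be the solution with the smallest value on its own sample.
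\item Let $r_t$ be the maximum of $\phi_i(Z_i\beta_t)/q_i$ over the control sample. Row $i$ is \emph{marked} in this round if $\phi_i(Z_i\beta_t)/q_i>r_t$.
\end{enumerate}
Marks are recomputed when a row is read, from the stored $\beta_t$, $r_t$ and normalizing constants. The output is a trimmed mean. To compute $h(z)$, we discard the $2p$ largest and the $2p$ smallest of $z\beta_1,\dots,z\beta_T$ and average the rest. Trimming does not look at the label, and yet it is as good as discarding the largest losses.

\begin{lemma}\label{lem:trim}
Let $\phi\ge0$ be convex, let $u_1\le\dots\le u_T$, and let $c<T/2$ be a positive integer. For every $I\subseteq[T]$ with $|I|\le c$,
\[
\phi\Big(\frac1{T-2c}\sum_{t=c+1}^{T-c}u_t\Big)\le\frac1{T-2c}\sum_{t\notin I}\phi(u_t).
\]
\end{lemma}

Each $\beta_t$ is nearly optimal on the unmarked rows, and the reweighting ensures that no row is marked more than $2p$ times. This gives our first algorithm.

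\begin{theorem}\label{thm:base}
For any data, any nonnegative convex losses and any $\eta>0$, the base algorithm returns $h$ with $\loss(h)\le(1+\eps)\OPT+\eta$ with probability at least $0.9$. It makes $O(p/\eps)$ passes, stores $n^{1/p}d\poly(p/\eps)$ rows, and calls the solver $\poly(p/\eps)$ times on stored rows. Outside these calls it uses $\nnz(Z)\poly(p/\eps,\log n)$ operations and loss evaluations.
\end{theorem}

\medskip\noindent\textbf{Recursive Algorithm}\quad
The base algorithm would need order $n$ passes to reach constant additive error. We now return to the logistic loss and build a predictor recursively, so that the error decreases geometrically. Given $\eta,\delta\in(0,1/2)$, set
\[
R=\lceil C\ln(n/(\eta\delta))\rceil,\qquad T=R^2,\qquad\lambda=\frac1{48R},\qquad D=d+1 .
\]
Let $H$ be the Huber function, that is, $H(u)=u^2/2$ for $|u|\le1$ and $H(u)=|u|-1/2$ otherwise. Let $\sg(t)=1$ for $t\ge0$ and $\sg(t)=-1$ otherwise. Define
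\[
\bar u=\max\{-R,\min\{u,3\}\},\qquad \psi(u)=\bar u-H(\bar u)/8 .
\]

\begin{definition}
For a predictor $h$ let $a(z)=\sg(h(z))\cdot(z,h(z))\in\REALS^D$. Appending the \emph{link} $v\in\REALS^D$ to $h$ gives the predictor $h^v$, whose value at $z$ is
\[
h(z)+\lambda\,\sg(h(z))\,\psi(a(z)v),
\]
rounded toward zero to a multiple of $2^{-R}$. A \emph{chain} is obtained from the zero predictor by appending at most $T$ links.
\end{definition}

The link $(\beta,-1)$ pulls $h(z)$ a bounded distance toward $z\beta$. The Huber term adds a small pull toward zero wherever the two disagree. Since $\lambda\psi\in[-1,3\lambda]$, every chain satisfies $|h|\le1+3\lambda T\le R-2$.

Fix the current chain $h$. Put $a_i=a(Z_i)$ and $\sigma_i=Y_i\sg(h(Z_i))$, so that $\sigma_i=1$ if row $i$ is classified correctly. Its residual is $w_i'=g'(-Y_ih(Z_i))\ge4^{-R}$. We work with a multiple $w_i$ of $2^{-5R}$ such that $(1-4^{-R})w_i'\le w_i\le w_i'$. Define the concave functions
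\[
U_{1}(u)=\min\{u-H(u)/4,\;2\},\qquad U_{-1}(u)=\min\{-u,\;R\}.
\]
Writing $u_i=a_iv$, let
\[
\Phi(v)=\sum_iw_iU_{\sigma_i}(u_i),\qquad
Q(v)=\sum_iw_i\Big(U_{\sigma_i}(\bar u_i)+\frac{H(\bar u_i)}{16}\Big),\qquad
V_{\pm}(v)=\sum_{i:\sigma_i=\pm1}w_i\min\{u_i^2,1\}.
\]
The function $\Phi$ is concave, and it bounds from above what a linear model gains over $h$. The function $Q$ has bounded summands, and it bounds from below what a link gains.

\begin{lemma}\label{lem:link}
For every chain $h$, every $v\in\REALS^D$ and every $\beta\in\REALS^d$, with $v^*=(\beta,-1)$,
\begin{align}
\loss(h)-\loss(h^v)&\ge\lambda Q(v)-2n2^{-R},\label{eq:link}\\
\Phi(v^*)&\ge\loss(h)-\loss(\beta)+V_+(v^*)/10-n2^{-R}.\label{eq:comp}
\end{align}
Moreover, $U_\sigma(\bar u)\ge U_\sigma(u)$ for all $u\in\REALS$ and $\sigma\in\{-1,1\}$.
\end{lemma}

It therefore suffices to find $v$ with $Q(v)=\Omega(\Phi(v^*))$. We guess $\Phi(v^*)$ up to a factor of two. One \emph{round} runs steps 1 to 3 in parallel for all powers of two $\Gamma\in[\eta/16,Rn]$, and then runs step 4.

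\begin{enumerate}
\item \emph{First pass.} Let $\theta_i=w_i/(10^5\,\Gamma)$ if $\sigma_i=1$, and $\theta_i=0$ otherwise. Independently for each $i$, let $\xi_i=\lceil\sqrt{\theta_i}\,\rceil a_i$ with probability $\min\{1,\theta_i\}$, and $\xi_i=0$ otherwise. Let $A$ be the matrix with rows $\xi_i$. Store only its sketch $B$ from (F3).

\item \emph{Second pass.} Draw $J$ as in (F4). Let $\kappa$ be a combination of a basis of $\ker B$ with independent uniform coefficients from $[100n]$, where $\kappa=0$ if the kernel is trivial. Set
\[
\tilde\tau_i=\begin{cases}1&\text{if }a_i\kappa\ne0,\\ \min\{1,\frac3{2k}\|a_iB^+J\|^2\}&\text{otherwise,}\end{cases}
\qquad s_i=w_i\tilde\tau_i,\qquad S=\sum_is_i .
\]
Call row $i$ \emph{light} if $\tilde\tau_i<1$ and \emph{heavy} otherwise. Compute $\gamma=\sum_{i\text{ light}}w_i\sigma_ia_i$. Compute the least nonzero value $\rho$ of $|a_i\kappa|$, with $\rho=1$ if there is none. Draw $m=\lceil CR^4D^3\rceil$ rows $i_1,\dots,i_m$ independently with probabilities $s_i/S$.

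\item \emph{Candidates.} Let $v_1=B^+x+x_0\kappa/\rho$, where $x_0$ and the entries of $x$ are independent random signs. Define
\[
f_i(v)=\begin{cases}\big(U_{\sigma_i}(a_iv)-\sigma_ia_iv\big)/\tilde\tau_i&\text{if $i$ is light,}\\ U_{\sigma_i}(a_iv)&\text{if $i$ is heavy,}\end{cases}
\qquad \hat\Phi(v)=\gamma v+\frac S{m+1}\sum_{j=1}^mf_{i_j}(v).
\]
Let $v_0$ maximize $\hat\Phi(v)-\Gamma\|Bv\|^2$, and let $v_2=v_0/\max\{1,\|Bv_0\|^2\}$. The candidates are $v_1$, $-v_1$ and $v_2$. If $S=0$ or the maximum is infinite, this $\Gamma$ yields no candidates.

\item \emph{Third pass.} Evaluate $Q$ on all candidates and on $v=0$. Append a maximizer to the chain.
\end{enumerate}

The first pass finds a trust region $\{v:\|Bv\|\le1\}$ that contains $v^*$. On this region the correctly classified rows have a small total score, whatever the value of $\mu$. To state this, define for a matrix $M$ and a row vector $a$
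\[
\tau_M(a)=\min\Big\{1,\ \sup_{\|Mv\|\le1}(av)^2\Big\}.
\]
This equals $\min\{1,\|aM^+\|^2\}$ if $a$ is in the row space of $M$, and $1$ otherwise. Let $\tau_i=\tau_B(a_i)$ and $S_\pm=\sum_{i:\sigma_i=\pm1}w_i\tau_i$. Put $C_0=4\cdot10^7$ and $C_1=1536(200C_0+1)$.

\begin{lemma}\label{lem:scores}
Fix $v^*$ with $V_+(v^*)\le20\Gamma$. With probability at least $0.95$ over $B$, $J$ and $\kappa$, all of the following hold:
\begin{enumerate}
\item[(i)] $\|Bv^*\|^2\le1/4$;
\item[(ii)] $S_+\le C_0D\Gamma$;
\item[(iii)] $a_i\kappa=0$ exactly for those $a_i$ in the row space of $B$, and $\tau_i\le\tilde\tau_i\le2\tau_i$ for all $i$.
\end{enumerate}
\end{lemma}

We have no such bound for the misclassified rows. The next two lemmas distinguish two cases, and both are conditional on an outcome satisfying (i)--(iii). If the misclassified rows have a large total score, then a random direction affects them much more than the other rows. The pull toward zero then makes progress by itself.

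\begin{lemma}\label{lem:random}
If $S_-\ge C_1RD\Gamma$, then $\max\{Q(v_1),Q(-v_1)\}\ge\Gamma$ with probability at least $1/40$.
\end{lemma}

Otherwise the total score is small, and $\hat\Phi$ acts as a one-sided coreset. It does not underestimate $\Phi$ at a fixed point, and it does not overestimate $Q$ anywhere in the trust region.

\begin{lemma}\label{lem:coreset}
Suppose $S_-<C_1RD\Gamma$.
\begin{enumerate}
\item[(a)] With probability at least $1/13$, we have $\hat\Phi(v^*)\ge\Phi(v^*)-\Gamma/4$.
\item[(b)] With probability at least $0.99$, we have $Q(v)\ge\hat\Phi(v)-\Gamma/4$ for all $v$ with $\|Bv\|\le1$.
\end{enumerate}
\end{lemma}

Running $T$ rounds, starting from the zero predictor, gives our main result.

\begin{theorem}\label{thm:main}
Let $Z$ be any $n\times d$ matrix of $b$-bit integers, let $Y\in\{-1,1\}^n$, and let $\eta,\delta\in(0,1/2)$. With probability at least $1-\delta$, the recursive algorithm returns a chain $h$ with
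\[
\loss(h)\le\inf_{\beta\in\REALS^d}\loss(\beta)+\eta .
\]
With $R=O(\log\frac n{\eta\delta})$, it uses $3R^2$ passes, $\poly(d,b,R)$ bits of space and $O(R^4\nnz(Z))+\poly(d,b,R)$ arithmetic operations. The chain has $R^2(d+1)$ parameters and is evaluated on a point $z\neq0$ with $O(R^2\nnz(z))$ operations.
\end{theorem}

Chains form a class of low complexity, so their training loss is statistically meaningful.

\begin{corollary}\label{cor:stat}
Let $h$ be the output in Theorem \ref{thm:main}. Each of the following holds with probability at least $1-2\delta$.
\begin{enumerate}
\item[(a)] If the observations are i.i.d., then the expected loss of $h$ on a new observation is at most $(\OPT+\eta)/n+O(\sqrt{dR^5/n})$.
\item[(b)] If $Z$ is fixed and the labels are independent with $\Pr[Y_i=1]=g'(Z_i\beta_0)$ for some $\beta_0$, then $\frac1n\sum_i\big(g'(h(Z_i))-g'(Z_i\beta_0)\big)^2=O(dR^3/n)$.
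\end{enumerate}
\end{corollary}

\section{Conclusions}

The measure $\mu$ governs the cost of approximating the logistic loss of all linear models. It plays no role in the cost of predicting as well as the best of them. For that task, input sparsity time and polylogarithmically many passes suffice on every data set, even at inverse polynomial additive error. For relative error, the same holds for every nonnegative convex loss, with an optimal order of passes when $\eps$ is constant.

Our algorithms do not output the maximum likelihood coefficients, and they do not estimate $\OPT$, since their loss may be smaller. The constants and the polynomial in $d$ are large, and we report no experiments. Two questions remain open. One is to close the gap between $\Omega(\log n/\log\log n)$ and $O(\log^2n)$ passes at constant additive error. The other is whether polylogarithmic dependence on the accuracy is possible for all convex losses.

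\appendix
\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Theorem \ref{thm:lower}.]
In $r$-step pointer chasing, Alice holds $f_A:[k]\to[k]$ and Bob holds $f_B:[k]\to[k]$. Let $\pi_0=1$. Let $\pi_j=f_A(\pi_{j-1})$ for odd $j$, and $\pi_j=f_B(\pi_{j-1})$ for even $j$. Consider a randomized protocol with $r-1$ messages, in which Alice speaks first and the last message gives the parity of $\pi_r$ with probability at least $2/3$. Any such protocol sends $\Omega(k/r)-O(r\log k)$ bits \cite{Yeh20}.

Take $r=2p+2$, and let $k$ be the largest even integer with $2k^{p+1}\le n$. If $k=0$ the claim is trivial. Represent $x\in[k]^r$ by the point $(1,x_1,\dots,x_r,x_1^2,\dots,x_r^2)$ in dimension $2r+1=4p+5$, and put $x_0=1$. The players form the sets
\begin{align*}
P_A&=\{x: x_j=f_A(x_{j-1})\text{ for all odd }j\in[r]\},\\
P_B&=\{x: x_j=f_B(x_{j-1})\text{ for all even }j\in[r],\text{ and $x_r$ is even}\},
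\end{align*}
with labels $1$ and $-1$, respectively. Each set has at most $k^{p+1}$ points.

If $\pi_r$ is even, then $\pi=(\pi_1,\dots,\pi_r)$ lies in both sets, and no predictor classifies all points correctly. Suppose $\pi_r$ is odd, so that $\pi\notin P_B$. With $M=k^2+1$, the function
\[
F(x)=\tfrac12+\sum\nolimits_{j=1}^r(-1)^jM^{r-j}(x_j-\pi_j)^2
\]
is linear in the representation of $x$, and $F(\pi)>0$. For $x\ne\pi$, let $j$ be the first index with $x_j\ne\pi_j$. The $j$-th term has absolute value at least $M^{r-j}$. The other terms have total absolute value at most $\frac12+k^2\sum_{0\le l<r-j}M^l=M^{r-j}-\frac12$. Hence $F(x)$ has sign $(-1)^j$. Since $x_{j-1}=\pi_{j-1}$, the index $j$ is even for $x\in P_A$ and odd for $x\in P_B$. So the data are strictly separable and $\OPT=0$.

The players simulate an algorithm with $s$ bits of space on Alice's points followed by Bob's, using $2p-1$ messages. Bob then sends the final state and says whether the predictor is correct on his points. Alice tests her own points and announces ``odd'' if all points are classified correctly, and ``even'' otherwise. This protocol has $r-1$ messages, sends at most $2ps+2$ bits, and succeeds with probability at least $2/3$. The bound on $s$ follows.
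\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:trim}.]
For $r\ge0$ let $E_r=\{t:\phi(u_t)>r\}$. By convexity, $E_r$ is the union of a prefix and a suffix of $[T]$. If it contains one of the middle indices $c+1,\dots,T-c$, then it contains all $c$ discarded indices on one side. So the number of middle indices in $E_r$ is at most $\max\{|E_r|-c,0\}\le|E_r\setminus I|$. Integrating over $r$ gives $\sum_{t=c+1}^{T-c}\phi(u_t)\le\sum_{t\notin I}\phi(u_t)$. Jensen's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:base}.]
Fix $\beta^*$ with $\loss(\beta^*)\le\OPT+\eta/4$, and let $V=\OPT+\eta/2$. Consider round $t$ and condition on the earlier rounds. Write $X_i(\beta)=\phi_i(Z_i\beta)/q_i$ and $E_{\beta,r}=\{i:X_i(\beta)>r\}$. We exclude three events, each of probability at most $1/(100T)$.

First, by (F2), each sample has average $X_i(\beta^*)$ at most $(1+1/m)\loss(\beta^*)$ with probability at least $1/13$. Except with probability $(12/13)^N\le1/(100T)$, this holds for some sample. Then the value of $\beta_t$ on its own sample is at most $(1+1/m)\loss(\beta^*)+\eta/4\le(1+\eps/4)V$.

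Second, fix $r$. The condition $X_i(\beta)\le r$ says that $Z_i\beta$ lies in an interval that does not depend on $\beta$. The interval may be empty or unbounded. Appending its finite endpoints to $Z_i$ as coordinates, we see from (F1) that the ranges $E_{\beta,r}$, for this fixed $r$, have VC dimension $O(d)$. Hence the empirical distribution $\hat q$ of each sample satisfies
\[
\E\int_0^{MV}\sup_\beta|\hat q(E_{\beta,r})-q(E_{\beta,r})|\,dr=O\big(MV\sqrt{d/m}\big)\le\frac{\eps V}{400NT}.
\]
By Markov's inequality, except with probability $1/(100T)$ the integral is at most $\eps V/4$ for all $N$ samples. For the sample that produced $\beta_t$ we get
\begin{equation}\label{eq:trunc}
\sum_iq_i\min\{X_i(\beta_t),MV\}=\int_0^{MV}q(E_{\beta_t,r})\,dr\le\int_0^\infty\hat q(E_{\beta_t,r})\,dr+\frac{\eps V}4\le\Big(1+\frac\eps2\Big)V .
\end{equation}

Third, \eqref{eq:trunc} gives $q(E_{\beta_t,MV})\le2/M$. The control sample is independent of $\beta_t$, so $r_t\le MV$ except with probability $2KT/M=1/(100T)$. In that case \eqref{eq:trunc} shows that the total loss of $\beta_t$ on the rows not marked in round $t$ is at most $(1+\eps/2)V$. With probability at least $0.97$ this holds in all rounds.

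Next we count marks. A fresh draw from $q$ strictly exceeds all $KT$ control draws with probability at most $1/(KT+1)$. So the expected $q$-mass of the marked rows is at most $1/(KT+1)$, and the conditional expectation of $\sum_iK^{c_i}$ grows by a factor of at most $1+1/T$ per round. After $T$ rounds its expectation is at most $en$. With probability at least $0.97$ the sum is at most $100n\le K^{2p}$, and then every row is marked at most $2p$ times.

Apply Lemma \ref{lem:trim} to each row, with $c=2p$ and with $I$ corresponding to the rounds in which the row was marked. Summing over the rows gives
\[
\loss(h)\le\frac T{T-4p}\Big(1+\frac\eps2\Big)V\le\Big(1+\frac\eps4\Big)\Big(1+\frac\eps2\Big)V\le(1+\eps)\OPT+\eta .
\]

Since $K^2=O(n^{1/p})$, a round stores $O(Nm+KT)=n^{1/p}d\poly(p/\eps)$ rows. If this exceeds $n$, we instead store the input and call the solver once. Recomputing the marks of row $i$ takes $O(T\nnz(Z_i))$ operations and $O(T)$ loss evaluations per pass. Together with the sampling method of Section \ref{sec:prelim}, this gives the stated bounds.
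\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:link}.]
The function $U_1$ is nondecreasing and equals $2$ on $[3,\infty)$. The function $U_{-1}$ is nonincreasing and equals $R$ on $(-\infty,-R]$. This proves $U_\sigma(\bar u)\ge U_\sigma(u)$.

We prove both inequalities row by row, and drop the index $i$. Increasing the margin $Yh(Z)$ by $t$ decreases the loss by
\[
\Delta(t)=-\ln\big(1-w'(1-e^{-t})\big).
\]

\emph{Inequality \eqref{eq:link}.} Let $u=av$. Before rounding, the link increases the margin by $t=\lambda\sigma\psi(u)$, and $|t|\le1$. Hence $\Delta(t)\ge w'(1-e^{-t})\ge w'(t-t^2)$. For both values of $\sigma$ the definitions give
\[
\sigma\psi(u)\ge U_\sigma(\bar u)+H(\bar u)/8 .
\]
Also $|\psi(u)|\le\frac98|\bar u|$ and $\bar u^2\le2RH(\bar u)$, so $\lambda\psi(u)^2\le3R\lambda H(\bar u)=H(\bar u)/16$. Therefore
\[
t-t^2\ge\lambda\big(U_\sigma(\bar u)+H(\bar u)/16\big).
\]
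Replacing $w'$ by $w$ changes $w'(t-t^2)$ by at most $2\cdot4^{-R}\le2^{-R}$. Rounding the prediction changes the loss by at most $2^{-R}$, because $g$ is $1$-Lipschitz. Summing over the rows proves \eqref{eq:link}.

\emph{Inequality \eqref{eq:comp}.} Let $u=av^*$. Replacing $h$ by the linear model $\beta$ increases the margin by $\sigma u$. We claim that
\begin{equation}\label{eq:row}
\Delta(\sigma u)\le w'\Big(U_\sigma(u)-\mathbf 1_{\{\sigma=1\}}\frac{\min\{u^2,1\}}{10}\Big).
\end{equation}
Let $\sigma=-1$ and $y=|h(Z)|$, so that $w'=g'(y)$. Convexity of $g$ gives $\Delta(-u)\le-w'u$. Since losses are nonnegative, we also have
\[
\frac{\Delta(-u)}{w'}\le\frac{g(y)}{g'(y)}=y+ye^{-y}+(1+e^{-y})\ln(1+e^{-y})\le y+2\le R .
\]
Now let $\sigma=1$, so that $w'\le1/2$. As a function of $w'$, the quantity $\Delta(u)$ is convex and vanishes at $0$. So $\Delta(u)/w'$ is nondecreasing in $w'$, and
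\[
\frac{\Delta(u)}{w'}\le-2\ln\frac{1+e^{-u}}2=u-2\ln\cosh(u/2).
\]
This is at most $2\ln2\le2-1/10$. Moreover, $\tanh(x/2)\ge0.45\min\{x,1\}$ for $x\ge0$, and integration gives
\[
2\ln\cosh(u/2)\ge0.45H(u)\ge H(u)/4+\min\{u^2,1\}/10 .
\]
This proves \eqref{eq:row} in both cases. Multiply \eqref{eq:row} by $w/w'\in[1-4^{-R},1]$. Since $\Delta(\sigma u)\le R$, the left side decreases by at most $R4^{-R}\le2^{-R}$. Summing over the rows proves \eqref{eq:comp}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:scores}.]
We exclude five events, each of probability at most $0.01$. The first is the failure of (F3).

(i) If $\theta_i\le1$, then $\E\min\{(\xi_iv^*)^2,1\}=\theta_i\min\{(a_iv^*)^2,1\}$. If $\theta_i>1$, then $\lceil\sqrt{\theta_i}\,\rceil^2\le4\theta_i$, and the expectation is at most $4\theta_i\min\{(a_iv^*)^2,1\}$. Thus
\[
\E\min\{\|Av^*\|^2,1\}\le\frac{4V_+(v^*)}{10^5\,\Gamma}\le\frac{80}{10^5}.
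\]
Except with probability $0.01$ we have $\|Av^*\|^2\le1/8$, and hence $\|Bv^*\|^2\le1/4$.

(ii) We use the leave-one-out argument of \cite{CLMMPS15}. The numbers $\tau_A(\xi_i)$ are the leverage scores of $A$, so they sum to at most $D$. Let $A_{-i}$ be $A$ without row $i$. There is a vector $v$ with $\|A_{-i}v\|\le1$ and $(\xi_iv)^2=\tau_{A_{-i}}(\xi_i)\le1$. It satisfies $\|Av\|^2\le2$, so $\tau_{A_{-i}}(\xi_i)\le2\tau_A(\xi_i)$. If $\theta_i\le1$, then independence of $\xi_i$ and $A_{-i}$ gives
\[
\theta_i\,\E\,\tau_A(a_i)\le\theta_i\,\E\,\tau_{A_{-i}}(a_i)=\E\,\tau_{A_{-i}}(\xi_i)\le2\,\E\,\tau_A(\xi_i).
\]
If $\theta_i>1$, then $\xi_i=\lceil\sqrt{\theta_i}\,\rceil a_i$ is always a row of $A$, so $\tau_A(\xi_i)=\sup_{\|Av\|\le1}(\xi_iv)^2\ge\theta_i\tau_A(a_i)$. Hence $\E\sum_i\theta_i\tau_A(a_i)\le2D$, and the sum is at most $200D$ except with probability $0.01$. By (F3) we have $\tau_B\le2\tau_A$. Therefore $S_+\le2\cdot10^5\,\Gamma\cdot200D=C_0D\Gamma$.

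(iii) If $a_i$ is in the row space of $B$, then $a_i\kappa=0$. Otherwise $a_i\kappa$ is a nonzero linear form in the random coefficients, and it vanishes with probability at most $1/(100n)$. We exclude the event that this happens for some $i$, and also the failure of (F4) for the vectors $a_iB^+$. The formula for $\tau_B$ then gives $\tau_i\le\tilde\tau_i\le2\tau_i$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:random}.]
We first show that every $v$ satisfies
\begin{equation}\label{eq:sym}
\tfrac12\big(Q(v)+Q(-v)\big)\ge V_-(v)/32-2R\,V_+(v).
\end{equation}
For a row with $\sigma_i=-1$ we use $U_{-1}(\bar u)=-\bar u$, together with $\overline{u}+\overline{(-u)}\le0$ and $H(\bar u)\ge\frac12\min\{u^2,1\}$. For a row with $\sigma_i=1$ we drop the nonnegative Huber term of $Q$. If $|u|\le1$, the average of $U_1(u)$ and $U_1(-u)$ is $-u^2/8$. If $|u|>1$, we use $U_1\ge-2R$ on $[-R,3]$. This proves \eqref{eq:sym}.

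Now $u_i=a_iv_1$ is a weighted sum of independent signs with variance $\nu_i=\|a_iB^+\|^2+(a_i\kappa/\rho)^2$. By (iii) and the choice of $\rho$ we have $\min\{\nu_i,1\}=\tau_i$. So $\E V_+(v_1)\le S_+$, and $V_+(v_1)\le100S_+$ with probability at least $0.99$.

Since $\E u_i^4\le3\nu_i^2$, the Paley--Zygmund inequality gives $\Pr[u_i^2\ge\nu_i/2]\ge1/12$. The variable
\[
W=\sum\nolimits_{i:\sigma_i=-1}w_i\tau_i\mathbf 1_{\{u_i^2\ge\nu_i/2\}}
\]
lies in $[0,S_-]$ and has mean at least $S_-/12$. Hence $W\ge S_-/24$ with probability at least $1/24$. Also $V_-(v_1)\ge W/2$. So with probability at least $1/24-1/100>1/40$, the right side of \eqref{eq:sym} at $v_1$ is at least
\[
S_-/1536-200RS_+\ge(C_1/1536-200C_0)RD\Gamma\ge\Gamma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:coreset}.]
We have $S\le2(S_++S_-)=O(RD\Gamma)$. All $\tilde\tau_i$ are positive because $a_i\ne0$. By construction,
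\[
\Phi(v)=\gamma v+\sum\nolimits_is_if_i(v).
\]
Since $U_\sigma(u)\le\min\{\sigma u,R\}$, we have $f_i(v)\le R$ for all $i$ and $v$.

(a) Let $F=\sum_is_if_i(v^*)$. The variables $R-f_{i_j}(v^*)$ are i.i.d.\ and nonnegative with mean $R-F/S$. By (F2), with probability at least $1/13$ their sum is at most $(m+1)(R-F/S)$. Rearranging gives
\[
\hat\Phi(v^*)\ge\Phi(v^*)-\frac{RS}{m+1}\ge\Phi(v^*)-\Gamma/4 .
\]

(b) Let $\bar f_i=f_i$ for light rows, and $\bar f_i(v)=U_{\sigma_i}(\overline{a_iv})$ for heavy rows. By Lemma \ref{lem:link} we have $\bar f_i\ge f_i$. From now on let $\|Bv\|\le1$. A light row has $(a_iv)^2\le\tau_i\le\tilde\tau_i<1$, so $\overline{a_iv}=a_iv$. Dropping the Huber terms of $Q$ gives
\[
Q(v)\ge\gamma v+\sum\nolimits_is_i\bar f_i(v).
\]
There are four types of rows. For a light row, $\bar f_i(v)$ equals $-(a_iv)^2/(8\tilde\tau_i)$ if $\sigma_i=1$, and $0$ if $\sigma_i=-1$. For heavy rows of either sign, $\bar f_i(v)$ is a fixed monotone function of $a_iv$. In all cases $\bar f_i(v)\in[-2R,R]$.

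Within each type, the range $\{i:\bar f_i(v)>r\}$ is trivial, or a halfspace in the points $a_i$, or a slab in the points $a_i/\sqrt{\tilde\tau_i}$. So as $v$ and $r$ vary, these ranges have VC dimension $O(D)$. By (F1) and Markov's inequality, with probability at least $0.99$ the sample estimates the probabilities of all of them within $O(\sqrt{D/m})$. Integrating over $r\in[-2R,R]$ gives
\[
\Big|\frac Sm\sum_j\bar f_{i_j}(v)-\sum_is_i\bar f_i(v)\Big|=O\big(RS\sqrt{D/m}\big)
\]
for all such $v$. Replacing $S/m$ by $S/(m+1)$ changes the first term by at most $2RS/m$. Since $\bar f_i\ge f_i$, we conclude that
\[
Q(v)\ge\hat\Phi(v)-O\big(R^2D\Gamma\sqrt{D/m}\big)\ge\hat\Phi(v)-\Gamma/4
\]
by the choice of $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.]
Fix $\beta^*$ with $\loss(\beta^*)\le\OPT+\eta/2$, and let $v^*=(\beta^*,-1)$. Let $h_t$ be the chain after $t$ rounds, and let $G_t=\loss(h_t)-\loss(\beta^*)$. Then $G_0\le n$. Put $\zeta=2n2^{-R}$. By the choice of $R$ we have $T\zeta\le\eta/4$. Since $Q(0)=0$, inequality \eqref{eq:link} gives $G_t\le G_{t-1}+\zeta$ in every round.

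\emph{One round.} Condition on $h_{t-1}$ and suppose $G_{t-1}\ge\eta/4$. By \eqref{eq:comp} and $U_\sigma\le R$,
\[
G_{t-1}/2+V_+(v^*)/10\le\Phi(v^*)\le Rn .
\]
Let $\Gamma$ be the power of two with $\Gamma\le\Phi(v^*)<2\Gamma$. Then $\Gamma\ge G_{t-1}/4\ge\eta/16$, so the round tries this $\Gamma$. Also $V_+(v^*)\le20\Gamma$. Condition on an outcome satisfying (i)--(iii) of Lemma \ref{lem:scores}, which occurs with probability at least $0.95$.

If $S_-\ge C_1RD\Gamma$, then Lemma \ref{lem:random} gives a candidate with $Q\ge\Gamma$ with probability at least $1/40$.

Otherwise both parts of Lemma \ref{lem:coreset} hold with probability at least $1/13-1/100>1/40$. By (iii), $\gamma$ lies in the row space of $B$. Since $f_i\le R$, the objective $\hat\Phi(v)-\Gamma\|Bv\|^2$ is bounded above. Because $H(u)=\min_y\{y^2/2+|u-y|\}$, and $U_1$ is obtained by cutting off the increasing function $u-H(u)/4$ at $u=5/2$, we have
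\[
U_1(u)=\max\{x-y^2/8-|x-y|/4\;:\;x\le u,\ x\le5/2,\ y\in\REALS\}.
\]
So the maximization is a convex quadratic program with linear constraints and $O(m+D)$ variables, and $v_0$ exists by (F5). Comparing with $v^*$ gives
\[
\hat\Phi(v_0)-\Gamma\|Bv_0\|^2\ge\Gamma-\Gamma/4-\Gamma/4=\Gamma/2 .
\]
If $\|Bv_0\|\le1$, then $\hat\Phi(v_2)\ge\Gamma/2$. If $\|Bv_0\|>1$, then concavity and $\hat\Phi(0)=0$ give $\hat\Phi(v_2)\ge\hat\Phi(v_0)/\|Bv_0\|^2\ge\Gamma$. In both cases $\|Bv_2\|\le1$, so $Q(v_2)\ge\Gamma/4$ by Lemma \ref{lem:coreset}(b).

Thus, with probability at least $0.95/40>1/50$, the appended link has $Q\ge\Gamma/4\ge G_{t-1}/16$. By \eqref{eq:link} we then have
\begin{equation}\label{eq:contract}
G_t\le(1-\lambda/16)\,G_{t-1}+\zeta .
\end{equation}

\emph{All rounds.} Call round $t$ good if $G_{t-1}<\eta/4$ or \eqref{eq:contract} holds. Given the past, each round is good with probability at least $1/50$. So the number of good rounds dominates a binomial variable. By a Chernoff bound, it is at least $T/100$ except with probability $e^{-T/400}\le\delta$.

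If $G_{t-1}<\eta/4$ for some $t$, then $G_T\le\eta/4+T\zeta\le\eta/2$. Otherwise every good round satisfies \eqref{eq:contract}. Since $\lambda T=R/48$, we get
\[
G_T\le ne^{-\lambda T/1600}+T\zeta\le\eta/2
\]
if the constant in $R$ is large enough. In either case $\loss(h_T)\le\OPT+\eta$.

\emph{Resources.} Each of the $R^2$ rounds takes three passes and tries $O(R)$ values of $\Gamma$. When row $i$ is read, evaluating the current chain takes $O(R^2\nnz(Z_i))$ operations. Computing $w_i$ takes $O(R)$ terms of the exponential series. The vector $a_i$ has at most $\nnz(Z_i)+1$ nonzero entries. The matrix $B^+J$ is computed before the second pass and has $O(R)$ columns. So for each $\Gamma$, row $i$ costs $O(R\nnz(Z_i))$ further operations, including the amortized cost of sampling. In total this gives $O(R^4\nnz(Z))$ operations. All other work is on matrices, samples and quadratic programs of size $\poly(d,R)$.

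Finally, $h(Z_i)$ and $w_i$ are dyadic numbers with $O(R)$ bits, whatever the earlier links are. Hence the entries of $a_i$ and $B$ have $O(b+R)$ bits in every round. It follows that $B^+$ and $\kappa$ are rational with $\poly(d,b,R)$ bits, and that for each $\Gamma$ the scores have a common denominator of that length. The same bound therefore holds for their sum, for the quadratic program and, by (F5), for its solution and for the time to find it. It also holds for the values of $Q$ at the candidates. This proves the bounds on time and space.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stat}.]
We count the value vectors $(h(Z_1),\dots,h(Z_n))$ of chains on $n$ fixed points. The values of $h$ determine the vectors $a_i$. The value $h^v(Z_i)$ is then a monotone function of $a_iv$ that takes at most $2^{R+2}$ values. So the value vector of $h^v$ is constant on each face of an arrangement of at most $n2^{R+2}$ hyperplanes in $\REALS^D$. There are at most $(Cn2^R)^D$ faces. By induction over the $T$ links, the number $N$ of value vectors satisfies $\ln N=O(dR^3)$.

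(a) The loss of a chain on any observation lies in $[0,R]$. We apply symmetrization, the maximal inequality for $N$ sums of random signs, and the bounded differences inequality. With probability at least $1-\delta$, the expected loss of every chain exceeds its average training loss by at most $O(R\sqrt{\ln(N/\delta)/n})=O(\sqrt{dR^5/n})$. The claim now follows from Theorem \ref{thm:main}.

(b) Let $\pi_i=g'(Z_i\beta_0)$. For a fixed value vector, let $q_i=g'(h(Z_i))$. Taking expectations over the labels,
\[
\E\,e^{(\loss(\beta_0)-\loss(h))/2}=\prod_i\Big(\sqrt{\pi_iq_i}+\sqrt{(1-\pi_i)(1-q_i)}\Big)\le\prod_i\sqrt{1-(\pi_i-q_i)^2}\le e^{-\sum_i(\pi_i-q_i)^2/2}.
\]
By Markov's inequality and a union bound, with probability at least $1-\delta$ every chain satisfies
\[
\sum\nolimits_i(\pi_i-q_i)^2\le\loss(h)-\loss(\beta_0)+2\ln(N/\delta).
\]
By Theorem \ref{thm:main}, the output has $\loss(h)\le\loss(\beta_0)+\eta$ with probability at least $1-\delta$, which proves the claim.
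\end{proof}

\end{document}
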